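# Statistical Mechanics of Hamiltonian Adaptive Resolution Simulations beyond Local Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Hamiltonian adaptive resolution simulations (H-AdResS), a one-body free energy compensation balances an atomistic and a coarse-grained fluid across a layer of width $\ell$. Its Kirkwood approximation leaves an error of order $\ell^{-2}$. Using bulk correlation functions only, we construct compensations that make the density, or the normal stress, uniform up to any prescribed power of $1/\ell$. We prove that the constant-density series is the asymptotic expansion of the exact compensation, and that density-feedback iteration converges at a rate independent of $\ell$. We also find the optimal switching function for the Kirkwood approximation. The proofs hold in the grand canonical ensemble whenever the homogeneous hybrid fluids forget their boundary conditions exponentially fast, a condition that we verify at low density.

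## I. Introduction

Many problems in soft matter require chemical detail in only a small part of the sample. Adaptive resolution methods exploit this by letting molecules move between an all-atom (AA) domain and a coarse-grained (CG) one [1]. In H-AdResS [2], a switching field $\lambda({\bf r})$ interpolates the two potentials across a transition layer. A one-body term, the free energy compensation (FEC), removes the resulting imbalance of density or stress.

Español *et al.* [3] gave the statistical mechanics of this scheme. They derived an exact force balance and showed that, in a local equilibrium approximation, the FEC reduces to Kirkwood thermodynamic integration. Outside this approximation they obtained the FEC by iteration, as is done for the thermodynamic force of Ref. [4]. They did not estimate the error of the approximation. They also left open the decay of the density oscillations with the layer width, the best shape of $\lambda$, and the convergence rate of the iteration.

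Later work related the total compensation to a difference of chemical potentials [5–7] and placed the method within density functional theory [8]. Zhu, Klein and Delle Site analyzed the adaptive Hamiltonian asymptotically [9]. For an abrupt interface, Hille and Klein expressed part of the thermodynamic force through the radial distribution function and proposed it as a starting guess for the iteration [10]. To our knowledge, no non-iterative FEC with a controlled error beyond local equilibrium has been given.

The natural tool is the gradient expansion, whose formal version is classical [11]. On the rigorous side, Jex, Lewin and Madsen justified the leading, local density, term of the free energy at all densities [12]. At low density, the potential that produces a given profile has a convergent virial series [13]. Here we need pointwise estimates to all orders, for an interaction that itself varies in space.

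In the present paper we prove such estimates from a hypothesis on the fluids with *constant* $\lambda$. Nothing is assumed about correlations inside the layer. For every $J$ we obtain a non-iterative FEC with error $O(\ell^{-2J-2})$, where $J=0$ is the Kirkwood prescription. The same estimates answer, for wide layers, the three questions left open in Ref. [3].

Section II defines the model and the hypotheses. Section III expands local averages in gradients. Section IV constructs the FEC for constant density and for constant stress. Section V treats the exact FEC and the iterative route, and Sec. VI the shape of the layer. Conclusions are given in Sec. VII, and the technical estimates are proved in two appendices.

## II. The Hamiltonian and the hybrid fluids

A molecule is described by $q=({\bf R},\omega)$, with center of mass ${\bf R}$ and internal coordinates $\omega$. We integrate out the momenta and write $dq=d{\bf R}\,d\omega$, where $d\omega$ is the normalized Boltzmann distribution of an isolated molecule. Let $\phi^0$ and $\phi^1=\phi^0+\Delta\phi$ be the CG and AA interactions of two molecules. The H-AdResS potential energy is

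$$
\Phi=\sum_{\mu<\nu}\Big[\phi^0_{\mu\nu}+\frac{\lambda({\bf R}_\mu)+\lambda({\bf R}_\nu)}2\,\Delta\phi_{\mu\nu}\Big]+\sum_\mu{\cal F}({\bf R}_\mu).\tag{1}
$$

We regard the FEC ${\cal F}$ as a function of position. Inside a planar layer with monotone $\lambda$ it can be tabulated against $\lambda$, as in Ref. [3].

We use the grand canonical ensemble in a periodic box of volume $V$, with all sides at least $\ell$. The local activity is $e^{h({\bf r})}$, where $h=h_{\rm res}-\beta{\cal F}$ and the constant $h_{\rm res}$ is set by the reservoir. Introduce the fields $\theta=(\theta^1,\theta^2)=(\lambda,h)$ and their conjugate densities

$$
b_1({\bf r})=-\frac\beta2\sum_{\mu\ne\nu}\Delta\phi_{\mu\nu}\,\delta({\bf R}_\mu-{\bf r}),\qquad b_2({\bf r})=\sum_\mu\delta({\bf R}_\mu-{\bf r}).\tag{2}
$$

In the notation of Ref. [3], $b_1=-\beta(u^1_{\bf r}-u^0_{\bf r})$ and $b_2=n_{\bf r}$. With repeated indices summed, a configuration of $N$ molecules has weight

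$$
\frac1{N!}\exp\Big\{-\beta\sum_{\mu<\nu}\phi^0_{\mu\nu}+\int d{\bf r}\,\theta^a({\bf r})\,b_a({\bf r})\Big\}\prod_\mu dq_\mu .\tag{3}
$$

Averages are written $\langle\cdot\rangle$ and cumulants $\langle X;Y;\dots\rangle$. The density profile is $\rho({\bf r})=\langle b_2({\bf r})\rangle$. A constant $\theta$ defines a *hybrid fluid*.

We make two assumptions. The first concerns the potentials.

**(P)** The model is invariant under translations, rotations and reflections. Both potentials vanish beyond a center-of-mass distance that we take as the unit of length, and $\Delta\phi$ is bounded. Either both potentials are non-negative, or both are bounded below and share a hard core on the centers of mass.

This includes repulsive molecules with capped potentials, an ideal gas reservoir [6], and attractive fluids with a hard core. Under (P) the energy needed to insert a molecule is bounded below.

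The second assumption says that each hybrid fluid is a single phase with a finite correlation length. Let $Q_s=[-s,s]^3$. Let $P_{s,\eta}$ be the distribution of a hybrid fluid in $Q_s$ when the molecules outside are frozen in an allowed configuration $\eta$.

**(M)** There are a bounded, relatively open set ${\cal U}\subset[0,1]\times\mathbb R$ and constants $C,c>0$ such that, for all $\theta\in{\cal U}$, all $a,w\ge1$ and all $\eta,\eta'$,

$$
\|P_{a+w,\eta}-P_{a+w,\eta'}\|_{Q_a}\le Ca^3e^{-cw}.\tag{4}
$$

The norm is the total variation distance between the distributions of the molecules in $Q_a$.

This is the standard weak mixing condition [14]. Appendix A proves it at low activity. At liquid densities it is a hypothesis on the bulk fluids.

By (M), the distributions $P_{s,\eta}$ converge as $s\to\infty$ to a unique infinite-volume state $\langle\cdot\rangle_\theta$, which therefore has the symmetries of the model. Its density is $n(\theta)=\langle b_2\rangle_\theta$, and its pressure obeys $\partial_a(\beta p)=\langle b_a\rangle_\theta$, where $\partial_a=\partial/\partial\theta^a$. The appendices show that these functions are smooth and that

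$$
\chi\equiv\frac{\partial n}{\partial h}=\int d{\bf y}\,\langle b_2({\bf 0});b_2({\bf y})\rangle_\theta\ \ge\ c>0.\tag{5}
$$

Throughout, $C$ and $c$ denote positive constants independent of $\ell$ and $V$. The symbol $O(\ell^{-\infty})$ means $O(\ell^{-m})$ for every $m$.

## III. Averages of local functions

### A. The gradient expansion

A *local function* $X$ depends on the molecules in a fixed cube about the origin and is bounded by a polynomial in their number. We also allow $X=b_a({\bf 0})$. The translate of $X$ to ${\bf r}$ is $X_{\bf r}$.

Consider fields that take values in a fixed compact subset of ${\cal U}$ and vary on the scale $\ell$,

$$
|\partial^\alpha\theta|\le C_\alpha\,\ell^{-|\alpha|},\qquad 1\le|\alpha|\le m.\tag{6}
$$

The derivatives of order $m$ need only exist in the Lipschitz sense. Let $G^X_j[\theta]({\bf r})$ be the sum of the finitely many terms with exactly $j$ derivatives in the formal series

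$$
\sum_{k\ge1}\frac1{k!}\int\big\langle X;b_{a_1}({\bf y}_1);\dots;b_{a_k}({\bf y}_k)\big\rangle_{\theta({\bf r})}\prod_{i=1}^k\Big[\sum_{|\alpha|\ge1}\frac{{\bf y}_i^\alpha}{\alpha!}\,\partial^\alpha\theta^{a_i}({\bf r})\Big]d{\bf y}_i .\tag{7}
$$

Appendix B proves the following statement. *Under (P) and (M), the integrals in $G_j^X$ converge and are smooth functions of $\theta({\bf r})$, and*

$$
\langle X_{\bf r}\rangle=\langle X\rangle_{\theta({\bf r})}+\sum_{j=1}^{m-1}G^X_j[\theta]({\bf r})+O(\ell^{-m}),\tag{8}
$$

*uniformly in ${\bf r}$ and in the size of the box.*

The first term is the local equilibrium approximation of Ref. [3]. For $X=b_a({\bf 0})$ we write $G^a_j$. Inversion symmetry gives $G^a_j=0$ for odd $j$.

### B. The second-order term

Define the symmetric matrix of bulk second moments

$$
M_{ab}(\theta)=\frac16\int d{\bf y}\,|{\bf y}|^2\,\langle b_a({\bf 0});b_b({\bf y})\rangle_\theta .\tag{9}
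$$

By isotropy, the term $k=1$ of Eq. (7) contributes $M_{ab}\nabla^2\theta^b$ to $G_2^a$. The term $k=2$ contributes

$$
\frac16\,\nabla\theta^b\!\cdot\!\nabla\theta^c\int d{\bf y}\,d{\bf z}\;{\bf y}\!\cdot\!{\bf z}\,\langle b_a({\bf 0});b_b({\bf y});b_c({\bf z})\rangle_\theta .
$$

Insert $2\,{\bf y}\cdot{\bf z}=|{\bf y}|^2+|{\bf z}|^2-|{\bf y}-{\bf z}|^2$. Integrating a cumulant over the position of $b_c$ amounts to applying $\partial_c$, by Eq. (B2). With translation invariance, the integral therefore equals $3(\partial_cM_{ab}+\partial_bM_{ac}-\partial_aM_{bc})$. This gives the square-gradient form [11]

$$
G^a_2=\nabla\!\cdot\!\big(M_{ab}\nabla\theta^b\big)-\tfrac12\,(\partial_aM_{bc})\,\nabla\theta^b\!\cdot\!\nabla\theta^c .\tag{10}
$$

## IV. The free energy compensation through the gradient expansion

From now on $\lambda$ is smooth and satisfies Eq. (6) for every $m$, and $\ell$ is large.

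### A. Constant density field

Fix a target density $n$. Suppose that ${\cal U}$ contains the isochore $h=h_0(\lambda)$, a continuous curve with $n(\lambda,h_0(\lambda))=n$ for $0\le\lambda\le1$. By Eq. (5), $h_0$ is smooth. We set $h_{\rm res}=h_0(1)$. The Kirkwood compensation is then the chemical potential difference

$$
{\cal F}^{(0)}(\lambda)=k_BT\,[h_0(1)-h_0(\lambda)].\tag{11}
$$

Equation (8) with $m=2$ shows that it leaves a density error $O(\ell^{-2})$. This bound also covers the usual $\cos^2$ switching function, whose first derivative is Lipschitz.

To do better, we set

$$
h^{(J)}=h_0(\lambda)+h_1+\dots+h_J .\tag{12}
$$

Here $h_k$ is a polynomial in the derivatives of $\lambda$, with $2k$ derivatives in each monomial and coefficients that are smooth in $\lambda$. Thus $h_k=O(\ell^{-2k})$, and the fields $(\lambda,h^{(J)})$ satisfy the hypotheses of Eq. (8).

Insert Eq. (12) into Eq. (8) with $X=b_2({\bf 0})$ and $m=2J+2$, and Taylor-expand the coefficients about $h_0(\lambda)$. Collecting terms by their number of derivatives gives

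$$
\rho=n+\sum_{k=1}^J\big(\chi h_k+R_k\big)+O(\ell^{-2J-2}).\tag{13}
$$

Each $R_k$ is a polynomial of the same type as $h_k$. It involves only $h_0,\dots,h_{k-1}$, because any other occurrence of $h_k$ carries more than $2k$ derivatives. We may therefore choose $h_k=-R_k/\chi$ successively.

*For every $J$, the compensation ${\cal F}^{(J)}=k_BT\,[h_0(1)-h^{(J)}]$ is determined by bulk correlation functions and gives*

$$
\sup_{\bf r}|\rho({\bf r})-n|\le C_J\,\ell^{-2J-2}.\tag{14}
$$

This is our main result. It holds for planar and curved layers alike. All corrections vanish where $\lambda$ is constant, so the compensation force acts only inside the layer and the total jump remains Kirkwood's.

The first correction follows from Eq. (10). Let $t=(1,h_0')$ be the tangent to the isochore, and define along it

$$
A(\lambda)=M_{21}+M_{22}\,h_0',\qquad B(\lambda)=\frac{dA}{d\lambda}-\frac12\,t^bt^c\,\frac{\partial M_{bc}}{\partial h}.\tag{15}
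$$

Since $\nabla\theta=t\,\nabla\lambda$ at leading order, $R_1=A\nabla^2\lambda+B|\nabla\lambda|^2$. Hence

$$
\boxed{\;{\cal F}^{(1)}={\cal F}^{(0)}(\lambda)+\frac{k_BT}{\chi}\Big[A\,\nabla^2\lambda+B\,|\nabla\lambda|^2\Big]\;}\tag{16}
$$

flattens the density up to $O(\ell^{-4})$. The functions $A$, $B$ and $\chi$ are properties of the constant-$\lambda$ fluids already used for thermodynamic integration. One determination serves for every width and geometry.

Equation (8) also controls the atomistic domain. All derivatives of $\theta$ vanish there, including on its boundary. *Every local average in the AA domain therefore equals its fully atomistic value up to $O(\ell^{-\infty})$, right up to the edge of the layer.* This holds for every $J\ge0$, but it uses the smoothness of $\lambda$, which the $\cos^2$ function lacks.

### B. Constant stress field

Consider a planar layer $\lambda=\Lambda(\zeta)$, $\zeta=x/\ell$, with $\Lambda=0$ for $\zeta\le0$ and $\Lambda=1$ for $\zeta\ge1$. A mirror image of the layer closes the periodic box. In our variables the force balance of Ref. [3] reads

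$$
\beta\,\frac{d\Sigma_{xx}}{dx}=\langle b_a(x)\rangle\,\frac{d\theta^a}{dx}.\tag{17}
$$

For non-differentiable potentials we take this as the definition of the variation of the normal stress. By Eq. (8), its right-hand side is

$$
\frac{d}{dx}\beta p(\theta)+\sum_{k=1}^JT_k[\theta]+O(\ell^{-2J-3}),\qquad T_k[\theta]\equiv G^a_{2k}[\theta]\,\frac{d\theta^a}{dx}.\tag{18}
$$

We first show that

$$
\int d\zeta\;T_k[\Theta]=0\qquad(k\ge1)\tag{19}
$$

for every smooth profile $\Theta(\zeta)$ in ${\cal U}$ whose derivative has compact support. Make the profile periodic by appending its mirror image stretched by a factor 2, and rescale it by $\ell$. The partition function is invariant under translations of $\theta$, so the right-hand side of Eq. (17) integrates to zero over a period. The pressure term also integrates to zero. Each monomial of $T_k$ has $2k+1$ derivatives, so we are left with

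$$
\sum_{k=1}^J\ell^{-2k}\,(1-4^{-k})\int d\zeta\,T_k[\Theta]=O(\ell^{-2J-2}).
$$

Letting $\ell\to\infty$ proves Eq. (19).

In the rest of this subsection $h_0(\lambda)$ denotes an isobar, $p(\lambda,h_0(\lambda))=P$, contained in ${\cal U}$. With $\epsilon=\ell^{-2}$, put

$$
h=h_0(\Lambda)+\sum_{k=1}^J\epsilon^kH_k(\zeta).
$$

After multiplication by $\ell$, the coefficient of $\epsilon^k$ in Eq. (18) has the form $(nH_k)'+\widetilde R_k$. Here $n$ is evaluated on the isobar, and $\widetilde R_k$ involves only $H_1,\dots,H_{k-1}$.

Suppose that these functions vanish outside $[0,1]$. Then so does $\widetilde R_k$. Its integral is also zero. Indeed, the part coming from $p$ is the derivative of a function that vanishes outside $[0,1]$, and the remainder integrates to zero because Eq. (19) holds for every small $\epsilon$. Therefore

$$
H_k(\zeta)=-\frac1n\int_{-\infty}^\zeta d\zeta'\,\widetilde R_k(\zeta')\tag{20}
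$$

is smooth, vanishes outside $[0,1]$ and cancels the term of order $\epsilon^k$. This closes the induction.

*For every $J$, the resulting FEC keeps the normal stress constant up to $O(\ell^{-2J-2})$. Its total jump is $k_BT[h_0(1)-h_0(0)]$, whatever the width and shape of the layer.*

Equation (10) gives $T_1=\big(\tfrac12M_{ab}\,\theta^{a\prime}\theta^{b\prime}\big)'$. With $t=(1,h_0')$, the first corrected compensation is thus

$$
{\cal F}^{(1)}=k_BT\,[h_0(1)-h_0(\lambda)]+\frac{k_BT}{2n}\,M_{ab}\,t^at^b\Big(\frac{d\lambda}{dx}\Big)^2 .\tag{21}
$$

The leading term is a Kirkwood integral along the *isobar*, that is, a Gibbs free energy difference. References [2,3] use instead the Helmholtz difference per molecule at fixed density, $\Delta f(n)=f_1(n)-f_0(n)$. The Gibbs free energy is $\min_n[f_\lambda(n)+P/n]$, so the jump lies between $\Delta f(n_{\rm AA})$ and $\Delta f(n_{\rm CG})$. The two prescriptions are close when the two bulk densities are close.

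## V. The free energy compensation through an iterative route

We return to the isochore. In this section $V\le\ell^\kappa$ for an arbitrary fixed $\kappa$, and $\|\cdot\|$ denotes the supremum norm or the associated operator norm.

### A. The exact compensation

General existence and uniqueness results for the inverse problem go back to Refs. [15]. We need a quantitative version.

For bounded $h$, let $\Psi(h)=\ln(\rho[h]/n)$. This map is smooth, since $\rho$ is a ratio of everywhere convergent series in $e^h$ and is bounded below. With $N_f=\sum_\mu f({\bf R}_\mu)$, its derivative is

$$
(D\Psi\,f)({\bf r})=\frac{\langle b_2({\bf r});N_f\rangle}{\rho({\bf r})}=f({\bf r})+\int d{\bf r}'\,K({\bf r},{\bf r}')f({\bf r}').\tag{22}
$$

Here $K=\rho_2({\bf r},{\bf r}')/\rho({\bf r})-\rho({\bf r}')$, and $\rho_2$ is the pair density.

On the ball $\|h-h^{(J)}\|\le1$, Appendix A gives $|K|\le C$, $c\le\rho\le C$ and

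$$
\int\rho\,f\,D\Psi f=\langle N_f;N_f\rangle\ge c\int f^2 .
$$

Thus $D\Psi$ has a uniformly bounded inverse on $L^2$. If $D\Psi f=g$, then $\|f\|_{L^2}\le CV^{1/2}\|g\|$. The relation $f=g-Kf$ then yields

$$
\|D\Psi^{-1}\|\le CV.\tag{23}
$$

Now solve $dh/d\tau=-D\Psi(h)^{-1}\Psi(h^{(J)})$ with $h(0)=h^{(J)}$. Along the solution, $\Psi(h(\tau))=(1-\tau)\Psi(h^{(J)})$. By Eqs. (14) and (23), the speed is at most $C\ell^{\kappa-2J-2}$. If $2J+2>\kappa$, the solution stays in the ball up to $\tau=1$. There it reaches a field $h^*$ with $\rho[h^*]=n$ and

$$
\|h^*-h^{(J)}\|\le C\ell^{\kappa-2J-2}.\tag{24}
$$

This field is unique among bounded ones. If $h$ and $h+f$ give the same density, then

$$
0=\int f\,\big(\rho[h+f]-\rho[h]\big)=\int_0^1d\tau\,\langle N_f;N_f\rangle_{h+\tau f}\ge c\int f^2,
$$

so $f=0$ almost everywhere. Equation (A1) then gives $f=0$ everywhere.

In particular, $h^*$ does not depend on $J$. We may thus use Eq. (24) at an order $J'\ge J+\kappa/2$, together with $h^{(J')}-h^{(J)}=O(\ell^{-2J-2})$, to remove the factor $\ell^\kappa$.

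*There is exactly one bounded compensation ${\cal F}^*$ that makes the density equal to $n$ everywhere, and for every $J$*

$$
\|{\cal F}^*-{\cal F}^{(J)}\|\le C_J\,\ell^{-2J-2}.\tag{25}
$$

Consequently ${\cal F}^*$ is constant in each bulk domain up to $O(\ell^{-\infty})$. Its jump from one edge of the layer to the other equals the Kirkwood value to the same accuracy. This matches the observation of Ref. [3] that the iterated and Kirkwood profiles differ inside the layer while their totals agree.

### B. Convergence of the iteration

Consider the potential form of the density-feedback updates of Refs. [3,4], with exact averages and applied throughout the box:

$$
{\cal F}_{i+1}={\cal F}_i+\alpha\,k_BT\ln(\rho_i/n),\qquad{\cal F}_0={\cal F}^{(0)}.\tag{26}
$$

Let $S_\lambda$ be convolution with $n^{-1}\langle b_2({\bf 0});b_2({\bf y})\rangle_\theta$ on the isochore. Its Fourier transform is the center-of-mass structure factor $S_\lambda({\bf k})$. By Eqs. (A3) and (B1), $c\le S_\lambda({\bf k})\le C$. Hence

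$$
\sigma_0\equiv\sup_{\lambda,{\bf k}}|1-\alpha S_\lambda({\bf k})|<1\qquad\text{if}\qquad0<\alpha<\frac2{\sup S_\lambda({\bf k})}.\tag{27}
$$

*For such $\alpha$, any $\sigma\in(\sigma_0,1)$ and all large $\ell$,*

$$
\|{\cal F}_i-{\cal F}^*\|\le C\,\sigma^i\,\ell^{-2}.\tag{28}
$$

To prove this, note that the kernel of $S_\lambda$ is a delta function plus an integrable function. By Eqs. (B1) and (B2), the latter has uniformly exponential tails and is Lipschitz in $\lambda$ in the $L^1$ norm. In the algebra of such kernels, the spectral radius is the supremum of the modulus of the Fourier transform [16]. By compactness of $[0,1]$, there is then one integer $L$ with $\|(1-\alpha S_\lambda)^L\|\le\sigma^L/2$ for all $\lambda$.

Define $(\widehat Sf)({\bf r})=(S_{\lambda({\bf r})}f)({\bf r})$. Since $|\nabla\lambda|\le C/\ell$ and the tails are exponential, $(1-\alpha\widehat S)^Lf$ differs at each ${\bf r}$ from $(1-\alpha S_{\lambda({\bf r})})^Lf$ by $O(\|f\|/\ell)$. Moreover, Appendix B shows that

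$$
\|D\Psi(h)-\widehat S\|\to0\qquad(\ell\to\infty),\tag{29}
$$

uniformly for $\|h-h^*\|\le1/\ell$.

The error $e_i=h_i-h^*$ of the $i$-th iterate obeys $e_{i+1}=(1-\alpha D_i)e_i$, where $D_i$ is the average of $D\Psi$ over the segment from $h^*$ to that iterate. As long as $\|e_i\|\le1/\ell$, a block of $L$ steps therefore multiplies the error by at most $\sigma^L/2+o(1)\le\sigma^L$. Within a block the error grows by at most a constant factor. Since $\|e_0\|=O(\ell^{-2})$, the condition $\|e_i\|\le1/\ell$ persists, and Eq. (28) follows.

## VI. The shape of the transition layer

We now ask how much can be gained by keeping the Kirkwood FEC (11) and changing only the switching function. Take a planar layer with $\Lambda'>0$ on $(0,1)$. Equation (13) gives

$$
\rho-n=\ell^{-2}E(x/\ell)+O(\ell^{-4}),\qquad E=A(\Lambda)\Lambda''+B(\Lambda)\Lambda'^2 .\tag{30}
$$

Suppose that $A(0)\ne0$. If $E$ vanished identically, $\Lambda$ would solve $\Lambda''=-(B/A)\Lambda'^2$ near $\zeta=0$ with zero initial data, and would remain zero. The same argument applies at the other edge. *If $A(0)\neq0$ or $A(1)\ne0$, the Kirkwood error is of order exactly $\ell^{-2}$ for every smooth switching function.*

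This case does occur. For an ideal gas reservoir, $\phi^0=0$, the fluid at $\lambda=0$ is Poissonian. Then $M_{22}=0$, and Eqs. (2) and (9) give

$$
A(0)=-\frac{\beta n^2}{12}\int d{\bf y}\,|{\bf y}|^2\,\overline{\phi^1}({\bf y}),\tag{31}
$$

where the bar averages over internal coordinates. This is negative for any non-trivial repulsive interaction. With Appendix A, it provides an unconditional example in which Eq. (16) improves on the Kirkwood FEC in order of accuracy, whatever smooth shape is used.

The best coefficient of $\ell^{-2}$ can be found when $A$ has no zero on $[0,1]$. Regard $v=\Lambda'^2/2$ as a function of $\lambda$, and put $g(\lambda)=\exp\int_0^\lambda2B/A$. Then $E=(A/g)\,d(gv)/d\lambda$, with $v(0)=v(1)=0$. Integrating from either end gives $v\le\|E\|\,Y$, where

$$
Y(\lambda)=\frac1{g(\lambda)}\min\Big\{\int_0^\lambda\frac g{|A|},\ \int_\lambda^1\frac g{|A|}\Big\}.
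$$

The layer has unit width in $\zeta$, so $\int_0^1d\lambda/\sqrt{2v}=1$. It follows that

$$
\|E\|\ \ge\ E_*\equiv\Big(\int_0^1\frac{d\lambda}{\sqrt{2Y(\lambda)}}\Big)^2 .\tag{32}
$$

Equality holds for the profile defined by $\Lambda'=\sqrt{2E_*Y(\Lambda)}$, for which $|E|$ is constant and $E$ changes sign once. Its second derivative has jumps. Smoothing it by convolution replaces $E$ by its convolution, up to a uniformly small term. After the width is rescaled, this shows that $E_*$ is the infimum over smooth profiles.

For example, if $A$ is constant and $B=0$, the optimum consists of two parabolic arcs and $E_*=4|A|$. The $\cos^2$ function gives $\|E\|=\pi^2|A|/2$.

## VII. Conclusions

The Kirkwood compensation is the first term of an asymptotic series whose coefficients are all bulk properties. Each further term gains two powers of the layer width, at constant density or at constant stress, without changing the total free energy jump. Equations (16) and (21) give the first corrections explicitly. Optimizing the switching function, in contrast, generally gains only a constant factor. At constant density the series describes the exact FEC to all orders, and the iterative route converges at a rate set by the bulk structure factors.

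The results have definite limits. Condition (M) is proved here only at low activity. The estimates are asymptotic and their constants have not been evaluated, so they make no claim about layers one molecular diameter wide. Uncapped atomistic cores coupled to soft CG potentials are excluded, and the finite-size corrections of closed boxes are not treated. No simulations were performed, and the gain from Eq. (16) at commonly used widths remains to be measured.

## Appendix A: Insertion bounds and mixing at low activity

Let $W(q|\Omega)$ be the interaction energy of a molecule $q$ added to a configuration $\Omega$, and let $\pi(q|\Omega)=e^{h({\bf R})-\beta W(q|\Omega)}$. For bounded $h$, (P) gives $\pi\le\bar z$ for a constant $\bar z$. Put $\gamma=\frac{4\pi}{3}\bar z$, the product of $\bar z$ and the volume of the unit ball.

All distributions used here satisfy the insertion identity [17]

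$$
\Big\langle\sum_\mu Z(q_\mu,\Omega\setminus q_\mu)\Big\rangle=\int dq\,\big\langle\pi(q|\Omega)\,Z(q,\Omega)\big\rangle,\tag{A1}
$$

where the sum runs over the molecules that are not frozen.

Iterating Eq. (A1) bounds the $k$-point densities by $\bar z^k$. Every moment of the number of unfrozen molecules in a region is therefore bounded by a polynomial in its volume. The partition function of a unit ball is at most $e^\gamma$ for any exterior, so the ball is empty with probability at least $e^{-\gamma}$. Hence

$$
e^{h({\bf r})-\gamma}\le\rho({\bf r})\le\bar z.\tag{A2}
$$

Next we bound fluctuations from below, in the manner of Ginibre and of Dereudre and Flimmel [18]. For bounded $f$ of bounded support, put $I=N_f-\int dq\,f({\bf R})\,\pi(q|\Omega)$. By Eq. (A1),

$$
\langle IZ\rangle=\int dq\,f({\bf R})\,\big\langle\pi(q|\Omega)\,[Z(\Omega\cup q)-Z(\Omega)]\big\rangle .
$$

The choices $Z=1$ and $Z=N_f$ give $\langle I\rangle=0$ and $\langle IN_f\rangle=\int f^2\rho$. Adding $q$ changes $\pi(q'|\Omega)$ by at most $\bar z$, and only if $|{\bf R}-{\bf R}'|\le1$. The choice $Z=I$ therefore gives $\langle I^2\rangle\le\bar z(1+\gamma)\int f^2$. By the Cauchy–Schwarz inequality,

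$$
\langle N_f;N_f\rangle\ge\frac{(\inf\rho)^2}{\bar z(1+\gamma)}\int f^2 .\tag{A3}
$$

For a hybrid fluid, this bounds the structure factor below at every ${\bf k}$. The case ${\bf k}=0$ is Eq. (5).

Finally, *(M) holds whenever $\gamma<1$.* We use a birth-and-death coupling [19] of $P_{a+w,\eta}$ and $P_{a+w,\eta'}$. Molecules are proposed at rate $\bar z\,dq$, accepted with probability $\pi/\bar z$, and removed at unit rate. Both copies use the same proposals, acceptance variables and lifetimes. The joint process restarts whenever all proposals have died, so it has a stationary law. Its marginals are the two Gibbs distributions.

Let $d({\bf R})\le\bar z$ be the stationary density of molecules present in only one copy. At distance greater than 1 from the exterior, such a molecule can be created only if another one lies within unit distance. Balancing creation and removal gives

$$
d({\bf R})\le\gamma\sup_{|{\bf R}'-{\bf R}|\le1}d({\bf R}').
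$$

Iteration gives $d\le\bar z\gamma^{w-1}$ on $Q_a$. The two copies differ there with probability at most $8a^3\bar z\gamma^{w-1}$, which is Eq. (4).

For non-negative potentials, $e^{h-\gamma}\le n(\theta)\le e^h$. The whole isochore then lies in the region $\gamma<1$ if $n<3/(4\pi e)$.

## Appendix B: Proof of the gradient expansion

We place ${\bf r}$ at the origin. The case $X=b_a({\bf 0})$ needs no separate treatment. Equation (A1) turns any moment $\langle b_a({\bf 0})Z\rangle$ into the average of an ordinary polynomially bounded function, by inserting a molecule at the origin. Factors of $Z$ supported away from the origin are unaffected.

### 1. Cumulants of a hybrid fluid

Divide space into unit cells centered at $j\in\mathbb Z^3$. Let $Y_j$ be any variable of the form $\int_{{\rm cell}\ j}f\,b_a$ with $|f|\le1$. It depends on the molecules in $j+Q_{3/2}$ and is bounded by a quadratic polynomial in their number. For $\varrho=\max_i|j_i|_\infty$ we claim

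$$
\big|\langle X;Y_{j_1};\dots;Y_{j_k}\rangle_\theta\big|\le C_k\,e^{-c_k\varrho}.\tag{B1}
$$

We also claim this bound under $P_{s,\eta}$ for $\varrho\le s+2$, with an extra factor $(1+N_\eta)^C$. Here $N_\eta$ is the number of frozen molecules in $Q_{s+4}$.

For bounded $\varrho$ the claims follow from the moment bounds of Appendix A. Otherwise, order the numbers $0,|j_1|_\infty,\dots,|j_k|_\infty$. Two consecutive ones, $\varrho_-<\varrho_+$, differ by at least $\varrho/k$. Choose $a_0\ge2$ so that $X$ is supported in $Q_{a_0}$, and put $a=\varrho_-+a_0$ and $a+w=\varrho_+-2$. The variables then split into an inner group supported in $Q_a$ and an outer group supported outside $Q_{a+w}$. Both groups are non-empty. In the finite cube we have $a+w\le s$.

Let $Z_{\rm in}$ and $Z_{\rm out}$ be products of variables from the two groups, and condition on the exterior of $Q_{a+w}$. The second moment of $Z_{\rm in}$ is bounded uniformly in this conditioning. By Eq. (4) and the Cauchy–Schwarz inequality, its conditional mean lies within $Ca^{3/2}e^{-cw/2}$ of its infinite-volume mean. Thus

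$$
|\langle Z_{\rm in}Z_{\rm out}\rangle-\langle Z_{\rm in}\rangle\langle Z_{\rm out}\rangle|\le Ca^{3/2}e^{-cw/2}\,\langle|Z_{\rm out}|\rangle .
$$

A cumulant is a polynomial in the moments, and it vanishes when all moments factorize between the two groups. Since $w\ge\varrho/k-a_0-2$, both claims follow.

If $\varrho\le s/2$, the same use of Eq. (4) shows that the cumulants under $P_{s,\eta}$ and in infinite volume differ by at most $Ce^{-cs}$. If $\varrho>s/2$, both are exponentially small in $s$ by the bounds just proved. After summation over all cells, the two therefore differ by at most $C(s+N_\eta)^Ce^{-cs}$.

In a finite cube with empty exterior, differentiating a cumulant with respect to $\theta^c$ appends the entry $\int b_c$. The preceding bounds give convergence of these derivatives as $s\to\infty$, uniformly in $\theta$. Hence

$$
\partial_c\langle X;Y_{j_1};\dots;Y_{j_k}\rangle_\theta=\int d{\bf y}\,\langle X;Y_{j_1};\dots;Y_{j_k};b_c({\bf y})\rangle_\theta .\tag{B2}
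$$

Equations (B1) and (B2) show that all integrals of cumulants against polynomial weights converge and are smooth in $\theta$.

### 2. Expansion in a small cube

Choose $s=(\ln\ell)^2$, so that $e^{-cs}=O(\ell^{-\infty})$. Let $\theta_0\in{\cal U}$ be a constant such that $\delta\theta=\theta-\theta_0$ satisfies $|\delta\theta|\le Cs/\ell$ on $Q_{s+1}$. No smoothness of $\theta$ is needed in this step.

Condition the H-AdResS system on the molecules $\eta$ outside $Q_s$. By Eq. (3), the conditional distribution is proportional to $e^DP_{s,\eta}$, where $P_{s,\eta}$ is taken at $\theta_0$ and

$$
D=\int_{Q_{s+1}}\delta\theta^a\,b_a,\qquad|D|\le C\,\frac s\ell\,\big[1+N(Q_{s+2})\big]^2 .
$$

Here $N(Q)$ is the number of molecules in $Q$.

Let $u(\tau)$ be the average of $X$ with weight $e^{\tau D}P_{s,\eta}$, for $0\le\tau\le1$. Its $k$-th derivative is the cumulant of $X$ with $k$ copies of $D$. This weight belongs to the fields $\theta_0+\tau\,\delta\theta$, whose first component lies in $[0,1]$. The moment bounds of Appendix A therefore apply and give

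$$
|u^{(m+1)}(\tau)|\le C(s+N_\eta)^C\ell^{-m-1}.
$$

This estimate uses no decay of correlations in the inhomogeneous system.

Apply Taylor's theorem at $\tau=0$, and use step 1 to replace the coefficients by infinite-volume cumulants. The conditional average becomes

$$
\langle X\rangle_\eta=\sum_{k=0}^m\frac1{k!}\langle X;\underbrace{D;\dots;D}_{k}\rangle_{\theta_0}+O\big((s+N_\eta)^C\ell^{-m-1}\big).\tag{B3}
$$

The sum does not depend on $\eta$.

### 3. Expansion of the fields

Take $\theta_0=\theta({\bf 0})$ and average Eq. (B3) over $\eta$. The remainder becomes $O(s^C\ell^{-m-1})=O(\ell^{-m})$. By Eq. (6),

$$
\delta\theta({\bf y})=\sum_{1\le|\alpha|<m}\frac{{\bf y}^\alpha}{\alpha!}\,\partial^\alpha\theta({\bf 0})+O(|{\bf y}|^m\ell^{-m}).
$$

Insert this into each $D$. By Eq. (B1), the polynomial weights are summable over the cells with bounds independent of $s$. Terms that contain a Taylor remainder, or at least $m$ derivatives in total, are thus $O(\ell^{-m})$. In the other terms, the integrals may be extended to all space at a cost $O(\ell^{-\infty})$. These are the terms of Eq. (7) with fewer than $m$ derivatives, which proves Eq. (8).

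### 4. The linear response

It remains to prove Eq. (29). Let $\|h-h^*\|\le1/\ell$ and $\|f\|\le1$. By Eq. (25), step 2 applies with $\theta_0=(\lambda({\bf 0}),h_0(\lambda({\bf 0})))$. Conditioning on $\eta$ gives

$$
\langle b_2({\bf 0});N_f\rangle=\big\langle\langle b_2({\bf 0});N_f\rangle_\eta\big\rangle+\big\langle\langle b_2({\bf 0})\rangle_\eta\,;\langle N_f\rangle_\eta\big\rangle .
$$

By Eq. (B3) and the Cauchy–Schwarz inequality, the second term is $O(V\ell^{-m})$ for every $m$. It tends to zero because $V\le\ell^\kappa$.

In the first term only the molecules in $Q_s$ contribute to $N_f$. Along the interpolation of step 2, the derivative of this covariance is $O((s+N_\eta)^C/\ell)$. At $\tau=0$, step 1 replaces it by $\langle b_2({\bf 0});N_f\rangle_{\theta_0}=n\,(\widehat Sf)({\bf 0})$, with an error $O(\ell^{-\infty})$ after averaging over $\eta$.

Finally, Eq. (B3) with $m=0$ gives $\rho({\bf 0})=n+O(s^C/\ell)$. All these estimates are uniform in $f$ and in the choice of origin. Inserting them into Eq. (22) proves Eq. (29).

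## References

[1] M. Praprotnik, L. Delle Site and K. Kremer, J. Chem. Phys. **123**, 224106 (2005).

[2] R. Potestio *et al.*, Phys. Rev. Lett. **110**, 108301 (2013).

[3] P. Español, R. Delgado-Buscalioni, R. Everaers, R. Potestio, D. Donadio and K. Kremer, *Statistical Mechanics of Hamiltonian Adaptive Resolution Simulations*, arXiv:1407.7488.

[4] S. Fritsch *et al.*, Phys. Rev. Lett. **108**, 170602 (2012).

[5] A. Agarwal, H. Wang, C. Schütte and L. Delle Site, arXiv:1311.6982.

[6] M. Heidari, K. Kremer, R. Cortes-Huerto and R. Potestio, arXiv:1802.08045.

[7] A. Gholami, F. Höfling, R. Klein and L. Delle Site, arXiv:2011.13211.

[8] L. A. Baptista *et al.*, J. Phys.: Condens. Matter **33**, 184003 (2021).

[9] J. Zhu, R. Klein and L. Delle Site, arXiv:1610.00942.

[10] J. F. Hille and R. Klein, arXiv:2607.24574.

[11] J. L. Lebowitz and J. K. Percus, J. Math. Phys. **4**, 116 (1963); A. J. M. Yang, P. D. Fleming and J. H. Gibbs, J. Chem. Phys. **64**, 3732 (1976); R. Evans, Adv. Phys. **28**, 143 (1979).

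[12] M. Jex, M. Lewin and P. S. Madsen, arXiv:2310.18028.

[13] S. Jansen, T. Kuna and D. Tsagkarogiannis, J. Funct. Anal. **284**, 109731 (2023).

[14] F. Martinelli and E. Olivieri, Commun. Math. Phys. **161**, 447 (1994).

[15] N. D. Mermin, Phys. Rev. **137**, A1441 (1965); J. T. Chayes, L. Chayes and E. H. Lieb, Commun. Math. Phys. **93**, 57 (1984).

[16] W. Rudin, *Functional Analysis*, 2nd ed. (McGraw-Hill, 1991), Chaps. 10 and 11.

[17] X. X. Nguyen and H. Zessin, Math. Nachr. **88**, 105 (1979); D. Dereudre, arXiv:1701.08105.

[18] J. Ginibre, Phys. Lett. A **24**, 223 (1967); D. Dereudre and D. Flimmel, *Non-hyperuniformity of Gibbs point processes with short-range interactions*, J. Appl. Probab. **61** (2024).

[19] P. A. Ferrari, R. Fernández and N. L. Garcia, Stochastic Process. Appl. **102**, 63 (2002).
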